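# Provably stable chimera states in locally coupled bursting neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimera states of identical Hindmarsh-Rose neurons with nearest-neighbor chemical synapses are known from simulations. We prove that such states exist, attract open sets of initial conditions and last forever, when the adaptation is sufficiently slow, the synapses are sufficiently steep and the threshold is suitably placed. For a high threshold, one parameter set supports chimeras with three distinct mean phase velocities on rings and lattices of every size and dimension. For a low threshold, a ring of $N$ neurons has at least $2^{N-5}$ attractors in which every neuron bursts, and the positions of the coherent and incoherent domains can be prescribed. With a uniform background conductance, the two kinds of bursting domain also have different mean phase velocities. For nonlocal coupling we obtain a number of distinct mean phase velocities proportional to the coupling range. The proofs concern the full finite network and use no numerical integration.

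## I. Introduction

A bursting neuron switches slowly between a silent phase and an active phase, and a population of such neurons can order these switches in many ways. In a chimera state [1], identical and symmetrically coupled units divide into a coherent and an incoherent group. This behavior was first associated with long-range interaction.

Bera, Ghosh and Lakshmanan [2] found numerically that nearest-neighbor chemical synapses suffice to produce chimeras and multi-chimeras in Hindmarsh-Rose neurons. The observation has been extended to gradient coupling [3], to two- and three-dimensional lattices [4], and to many variants of the model [5]. Local chimeras occur in other oscillators too [6]. For the Hindmarsh-Rose network the evidence remains numerical. It therefore cannot separate an attractor from a long transient, and the classical chimeras of finite phase-oscillator rings are in fact transients [7].

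Analytical results cover other settings. Ashwin and Burylko, and Bick and Ashwin, constructed phase-oscillator networks with weak chimeras, in which some but not all units are frequency locked [8]. Mean-field models with adaptive coupling [9] or frozen phase disorder [10] have been analyzed. Arbitrary patterns are known to persist in weakly coupled networks of units that are already bistable [11]. We know of no existence and stability proof for the network of Ref. [2].

Here we give such proofs, with the neuron constants $a,\alpha,b,e$ and the reversal potential of Ref. [2]. Bistability of a single neuron is never used. For local coupling we obtain three kinds of state.

1. Weak chimeras with a stationary coherent domain, for parameters independent of the size and dimension of the network (Theorem 2).
2. Chimeras and multi-chimeras of prescribed shape in which all neurons perform plateau bursts (Theorem 3).
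3. States in which both domains burst and drift relative to each other (Theorem 4). Only this result adds a term to the model, a constant conductance common to all neurons.

The results are asymptotic in the adaptation rate and the synaptic slope, and our thresholds differ from the one in Ref. [2].

Several ideas are borrowed. The sensitivity of a relaxation oscillator near its jumps underlies the fast threshold modulation and fractured synchrony of Somers and Kopell [12], and its limiting phase response was derived by Izhikevich [13]. Incoherence as spatial chaos appears in Ref. [14]. Our pinning argument is in the spirit of Refs. [11,15].

The paper is arranged as follows. Section II analyzes one neuron under constant input. Section III treats nonlocal coupling, and Secs. IV and V treat local coupling. Section VI states the limits of the results.

## II. Hindmarsh-Rose neuron model

On a graph in which each neuron has $D$ neighbors, consider

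$$
\begin{aligned}
\dot x_i&=ax_i^2-x_i^3-y_i-z_i+g_i(v_s-x_i),\\
\dot y_i&=\beta x_i^2-y_i,\qquad \dot z_i=c(bx_i-z_i+e),
\end{aligned}\tag{1}
$$

$$
g_i=g_0+\frac kD\sum_{j\sim i}\Gamma(x_j),\qquad
\Gamma(x)=\frac1{1+\exp[-\lambda(x-\Theta_s)]}.\tag{2}
$$

Throughout, $a=2.8$, $\alpha=1.6$, $\beta=a+\alpha$, $b=9$, $e=5$ and $v_s=2$. The model of Ref. [2] has $g_0=0$. "For small $c$ and large $\lambda$" means for every positive $c$ below some $c_0$ and every $\lambda$ above some $\lambda_0(c)$.

A *trapping region* is a compact set with nonempty interior, defined by finitely many inequalities, on whose boundary the flow points strictly inward. It contains an asymptotically stable invariant set. It also survives small changes of all parameters, including changes that differ between neurons.

We use the diagnostics of Refs. [2,16]. The bonds of a ring are grouped into bins of five. A bin is coherent if the long-time average of $[\frac15\sum(x_j-x_{j+1})^2]^{1/2}$ is below $0.05$. The strength of incoherence SI is the fraction of incoherent bins, and the discontinuity measure DM counts the incoherent domains. The mean phase velocity $\omega_i$ is $2\pi$ times the burst rate. Our bounds on averages hold for both upper and lower limits.

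### A. Constant conductance

Fix $g_i=g$ and define

$$
\begin{aligned}
P(x)&=x^3+\alpha x^2+bx+e,& F(x)&=-x^3-\alpha x^2+g(2-x),\\
G(x)&=P(x)-g(2-x),& \tau(x)&=3x^2-2ax+1+g .
\end{aligned}
$$

The equilibria of the fast $(x,y)$ system satisfy $y=\beta x^2$ and $z=F(x)$. There $\dot z=cG(x)$, and the fast Jacobian $A$ has trace $-\tau$ and determinant $-F'$. The function $G$ is increasing.

For $g<\alpha^2/3$ put $s=\sqrt{\alpha^2-3g}$ and

$$
x_\pm=\frac{-\alpha\pm s}3,\qquad x_{\rm hi}=\frac{-\alpha+2s}3,\qquad x_{\rm lo}=\frac{-\alpha-2s}3 .
$$

The folds of $F$ are $x_\pm$, with $F(x_{\rm hi})=F(x_-)$ and $F(x_{\rm lo})=F(x_+)$. Writing $x=(-\alpha+su)/3$ gives

$$
G=K(u)-\gamma,\qquad K(u)=3su+\frac{s^3}{27}(u^3-3u),\qquad \gamma=\frac{38}{15}g-\frac{1699}{3375}.
$$

The quantity $G(x_+)=K(1)-\gamma$ decreases with $g$. It is positive at $g=0.76$ and negative at $g=0.78$. We call its zero $g_c$.

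**Lemma 1.** (a) For $0.37\le g<g_c$ and small $c$, the neuron has an exponentially stable periodic orbit in $x<0.9$. Its period $T_c$ satisfies $cT_c\to T=T_++T_-$, where

$$
T_\pm=\frac{s^3}9\int_1^2\frac{u^2-1}{K(u)\mp\gamma}\,du .\tag{3}
$$

In the limit $c\to0$ the orbit consists of a plateau from $x_{\rm hi}$ to $x_+$, a silent phase from $x_{\rm lo}$ to $x_-$, and two jumps. This limiting orbit attains its smallest $x$ only at the start of the silent phase. If $x_{\rm hi}<0$, it attains its largest $x$ only at the start of the plateau.

(b) For $g>g_c$ and small $c$, the neuron has an exponentially stable equilibrium, given by $g=P(x)/(2-x)$. Its potential increases with $g$ and equals $1$ at $g=16.6$.

*Proof.* We use the classical theorem on relaxation cycles with one slow variable [17]. Suppose a closed singular orbit consists of

- arcs of exponentially stable fast equilibria on which the slow velocity does not vanish, end points included, each ending in a nondegenerate saddle-node whose other eigenvalues are stable;
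- the outgoing orbits of these saddle-nodes, each converging to the start of the next arc.

Then for small $c$ there is an orbitally exponentially stable cycle converging to it. The slow times $ct$ spent along its pieces converge too, with limit zero for the jumps.

For $0.37\le g<g_c$ we have $s<1.21$, $x_{\rm hi}<0.27$, $G(x_-)<0<G(x_+)$, and $\tau>0$ on $x\le0.27$. Only the jumps remain to be checked.

*Jumps within $x<0$.* Let $x_1<x_2<0$ be the two fast equilibria at a fold value of $z$. Since $\dot x=\beta x^2-y+F(x)-z$, the rectangle $[x_1,x_2]\times[\beta x_2^2,\beta x_1^2]$ is forward invariant. The outgoing orbit is tangent to $y=\beta x^2$ and stays in the interior of this rectangle. The divergence $-\tau$ is negative there, which excludes cycles and homoclinic loops. The orbit therefore converges to the opposite corner. This covers the downward jump, and also the upward jump if $x_{\rm hi}<0$.

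*The general upward jump.* Set $\xi=x-x_{\rm hi}$ and $W=\xi-y+\beta x_{\rm hi}^2$. At $z=F(x_-)$,

$$
\dot\xi=W-(\tau_0\xi-\sigma\xi^2+\xi^3),\qquad \dot W=-U'(\xi),
$$

where $\tau_0=\tau(x_{\rm hi})>0$, $\sigma=a-3x_{\rm hi}>1.99$ and $U=\int_0^\xi r(r+s)^2dr$. With $\kappa=2\sigma/s^2$, the first equation becomes $\dot\xi=W+\kappa U-\chi$, where

$$
\chi=\tau_0\xi+\xi^3+\kappa\xi^3\left(\tfrac23s+\tfrac14\xi\right)
$$

has the sign of $\xi$ for $\xi\ge-s$. In that half-plane,

$$
\Lambda=(\kappa W+\kappa^2U-1)\exp(\kappa W),\qquad
\dot\Lambda=-\kappa^2U'\chi\exp(\kappa W)\le0 .\tag{4}
$$

At the fold, $\xi=-s$ and $W+\kappa U=\chi(-s)<0$, so $\Lambda$ has a negative value $\Lambda_0$. The outgoing orbit enters $\xi>-s$ and has $\Lambda<\Lambda_0$.

It cannot return to the line $\xi=-s$. Above the fold on this line $\dot\xi>0$, and below it $\partial_W\Lambda<0$, so $\Lambda\ge\Lambda_0$. The set $\Lambda\le\Lambda_0$ is bounded, and LaSalle's principle gives convergence to $\xi=W=0$.

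At a positive maximum of $\xi$, the inequality $\Lambda<0$ gives $\kappa\chi<1$. Hence $\xi^3<3s^3/(8\sigma^2)<s^3/8$, and $x<0.27+s/2<0.9$. Integrating $F'\,dx/G$ along the two arcs gives Eq. (3).

For (b), the zero of $G$ has $F'<0$. Also $\tau>0$ there: this is clear if $x\le0$, while $x>0$ implies $g>2.5$ and $\tau\ge1+g-a^2/3>0$. The characteristic polynomial is $(\mu^2+\tau\mu-F')(\mu+c)+cb(\mu+1)$. Two roots are near the stable fast eigenvalues, and the third is $-c(1+b/|F'|)+O(c^2)$. ∎

On $1\le u\le2$ we have $K>\gamma>0$ and $K-\gamma\ge3s(u-1)$. Equation (3) then gives

$$
\frac{8s^3}{27K(2)}\le T\le\frac{5s^2}{54}+\frac{2s^3}{27\gamma},\qquad
\frac{K(1)-\gamma}{2K(1)}\le\frac{T_-}T<\frac12 .
$$

In particular,

$$
T(0.3735)>0.069,\qquad T(0.747)<0.040,\tag{5}
$$

$$
T_-/T>0.3\ \ (g\le0.6),\qquad T_-/T>0.18\ \ (g\le0.7).\tag{6}
$$

Both $T$ and $T_-/T$ are analytic in $g$ and nonconstant. For the ratio, note that Eq. (3) continues analytically to $\gamma=0$, where $T_-=T_+$.

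Near an exponentially stable equilibrium or cycle there is a Lyapunov function $L$, comparable to the squared distance, with $\dot L\le-C^{-1}L$ and $|\nabla L|\le C\sqrt L$. Suppose the conductance stays within a small $r$ of $g$. Then the flow points strictly into a set $L\le C'r^2$ of radius $O(r)$. We call this set the *tube of size $r$*. The constants are locally uniform in $g$.

### B. Phase response

We need the cycle of Lemma 1 in two cases.

- **Trough case:** $0.4\le g\le0.6$. The origin of phase is the minimum of $x$, and $d=T_-/T<1/2$.
- **Peak case:** $g=0.7$, so that $x_{\rm hi}\approx-0.081$. The origin is the maximum of $x$, and $d=T_+/T>1/2$.

Let $\theta\in\mathbb R/\mathbb Z$ be the asymptotic phase. In both cases the limiting jumps occur at $\theta=0$ and $\theta=d$. Write $T_c\nabla\theta=(Z_1,Z_2,Q/c)$ on the cycle, and define

$$
S(\theta)=\mp(2-x)Z_1,
$$

with the upper sign in the trough case.

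**Lemma 2.** For small $c$ the extremum defining $\theta=0$ occurs once per period. Moreover:

(a) As $c\to0$, $S$ converges uniformly on compact subsets of $[0,d)\cup(d,1)$ to a continuous function $S_0$. On $[0,d)$ this function increases strictly from $S_*=S_0(0)>0$ to $+\infty$. On $(d,1)$ it is negative.

(b) There is $C_0>0$ such that, for each small $\delta>0$ and all sufficiently small $c$, $\max_{[-\delta,0]}S\ge C_0/\delta$.

*Proof.* By Lemma 1, all global minima of $x$ lie near the start of the silent phase. The variables $\xi=\dot x$ and $\nu=-\dot y-\dot z$ satisfy

$$
\dot\xi=A_{11}\xi+\nu,\qquad \dot\nu=-(2\beta x+cb)\xi-\nu-(1-c)\dot z .
$$

Along the silent phase, both off-diagonal coefficients and the forcing are positive. At a minimum $\xi=0$ and $\nu\ge0$, so $\xi>0$ for the rest of that phase. The minimum is thus unique. In the peak case the same argument applies on the plateau, where $x<0$ and the forcing is negative.

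The adjoint equations and their normalization are

$$
\dot Z=-A^{\mathsf T}Z-bQ\binom10,\qquad \dot Q=c(Z_1+Q),\tag{7}
$$

$$
Z_1\dot x+Z_2\dot y+Q(bx-z+e)=1 .\tag{8}
$$

Take a compact piece of a slow arc that excludes the fold. It may begin at $\theta=0$, since the cycle is already within $o(1)$ of the arc there. On this piece $A$ is uniformly stable and varies at rate $o(1)$. In an adapted quadratic norm,

$$
\tfrac{d}{dt}|Z|\ge\kappa_1|Z|-C|Q|,
$$

with positive constants independent of $c$. Put $C_1=2C/\kappa_1$. For small $c$ the cone $|Z|\ge C_1|Q|$ is forward invariant, and inside it $|Z|$ grows at rate at least $\kappa_1/2$. The norm $\max(|Z|,C_1|Q|)$ decays at rate at most $O(c)$. It therefore loses only a bounded factor along any such piece.

Suppose $(Z,Q)$ lay in the cone somewhere on the chosen piece. Prolonging the piece slightly, its norm would gain a factor $\exp(\kappa_2/c)$ with $\kappa_2>0$. Enclose the two jumps in intervals of total slow duration $\zeta$. The coefficients of Eq. (7) are bounded, so the loss in these intervals is at most a factor $\exp(C\zeta/c)$. The loss elsewhere is bounded. For small $\zeta$ and then small $c$, this contradicts periodicity.

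Thus $|Z|\le C_1|Q|$ on the piece. Since $\dot x$ and $\dot y$ are $o(1)$, Eq. (8) gives $Q\to1/G$. Next, $A^{\mathsf T}(1,-1)^{\mathsf T}=(F',0)^{\mathsf T}$. The bounded vector $Y=Z-bQ(1,-1)^{\mathsf T}/|F'|$ therefore obeys $\dot Y=-A^{\mathsf T}Y+o(1)$. Integrating backward from the end of a slightly longer piece gives $Y=o(1)$. Hence

$$
S_0=\mp\frac{b(2-x)}{3\,G(x)\,|x-x_-|\,|x-x_+|}.\tag{9}
$$

The signs in (a) follow. On $[0,d)$, $|G|$ and both distances in the denominator decrease, and one distance tends to zero. In the peak case $2-x$ increases. In the trough case $(2-x)/(x_--x)$ increases. This proves (a).

Between the phases $-\delta$ and $0$, $Q$ changes sign, and its end values are bounded away from zero. The slow time elapsed is $O(\delta)$, and

$$
\frac{d}{d(ct)}\big[Q\exp(-ct)\big]=Z_1\exp(-ct).
$$

So at some point $Z_1$ has the sign of $Q(0)$ and magnitude at least $C_0/\delta$. Since $2-x>1$, (b) follows. ∎

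## III. Non-local interaction

On a ring, the two neurons on either side of a sharp boundary between an active and an inactive domain receive equal input. To pin the boundary without bistability, we place on it one neuron that rests on the steep part of $\Gamma$.

Set $\Theta_s=1$ and fix $0<q<1$. Label each neuron H (high), M (marginal) or L (low), with nominal output $1$, $q$ or $0$ respectively. Choose $k$ by

$$
g_0+\frac k2=\frac{P(x_M)}{2-x_M},\qquad x_M=1+\frac1\lambda\ln\frac q{1-q}.\tag{10}
$$

Then $\Gamma(x_M)=q$. If neuron $i$ has $n_H$ neighbors of type H and $n_M$ of type M, its nominal conductance is $g_0+k(n_H+qn_M)/D$. As $\lambda\to\infty$ this tends to

$$
\bar g_i=g_0+(16.6-g_0)\,\frac2D\,(n_H+qn_M).\tag{11}
$$

**Lemma 3.** Suppose that

- each M neuron has $n_H=D/2$ and $n_M=0$;
- each H neuron has $\bar g_i>16.6$;
- each L neuron has $0.37\le\bar g_i<16.6$ and $\bar g_i\ne g_c$.

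For small $c$ and large $\lambda$ there is a trapping region in which each neuron stays exponentially close, in $\lambda$, to the cycle or equilibrium of Lemma 1 at its nominal conductance. The bounds on $c$ and $\lambda$ depend only on $g_0$, $q$ and the set of values $\bar g_i$.

*Proof.* Fix $c$ so that Lemma 1 applies to these finitely many values. The attractors persist for nearby conductances. For some $m>0$, those of the H neurons lie in $x>1+2m$ and those of the L neurons lie in $x<1-2m$. The equilibrium of an M neuron is exactly at $x_M$.

Give the M neurons tubes of size $\exp(-2m\lambda/3)$, and all others tubes of size $\exp(-m\lambda/3)$. In the product of these tubes, the H and L outputs are within $\exp(-m\lambda)$ of their nominal values.

An M neuron has only H and L neighbors, so its conductance error is at most $k\exp(-m\lambda)$. Since $\Gamma'\le\lambda/4$, the conductance error of any other neuron is $O(\lambda\exp(-2m\lambda/3))$. For large $\lambda$ each error is smaller than the size of the corresponding tube. The product is therefore a trapping region, and no estimate involves $N$ or $D$. ∎

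Now take a ring with $p$ neighbors on each side, so that $D=2p$.

**Theorem 1.** Let $g_0=0$ and $\Theta_s=1$. There is $\eta_0>0$ such that the following holds for each large $p$, a suitable $q$ in Eq. (10), small $c$ and large $\lambda$. Every ring with $N\ge3p+3$ has a trapping region with a stationary domain of at least $N-2p-1$ neurons, and at least $\eta_0p$ consecutive bursting neurons whose mean phase velocities are pairwise different.

Here and below, "stationary" allows the exponentially small fluctuations of Lemma 3.

*Proof.* Let $h=\lceil0.37p/16.6\rceil$. Take an arc of $2p-1-h$ L neurons, put an M neuron at each end, and label the rest H. Each M neuron has $n_H=p$ and $n_M=0$. Each H neuron has $n_H+qn_M\ge p+q$.

The $j$th L neuron from either end has

$$
\bar g=16.6\,\frac{p-j+q}{p},\qquad 1\le j\le p-1-h,
$$

and the remaining L neurons have $\bar g=16.6(h+2q)/p$. Choose $q$ so that no value equals $g_c$. Then Lemma 3 applies.

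Being analytic and nonconstant, $T$ is strictly monotone on some interval $J\subset(0.37,0.76)$. At least $p|J|/16.6-1$ consecutive neurons have $\bar g\in J$. For these, $\omega_i/c\to2\pi/T(\bar g_i)$ as first $\lambda\to\infty$ and then $c\to0$, and the limits are distinct. ∎

## IV. Local interaction: stationary coherent domains

We now set $p=1$. Build the ring from blocks

$$
\mathrm M\,\mathrm H^{\ell}\,\mathrm M\,\mathrm L\qquad\text{and}\qquad
\mathrm M\,\mathrm H^{\ell}\,\mathrm M\,\mathrm L\,\mathrm L,\qquad \ell\ge2,\tag{12}
$$

in any order, where $\ell$ may vary from block to block.

**Theorem 2.** Let $g_0=0$, $\Theta_s=1$ and $q=0.0225$, so that Eq. (10) gives $k=33.2+O(1/\lambda)$. For small $c$ and large $\lambda$, with bounds independent of $N$, every pattern (12) has a trapping region. In it the H and M neurons are stationary, and the L neurons burst forever. Single L neurons burst more than $1.7$ times as often as paired ones.

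The same parameters give these states on the periodic nearest-neighbor lattice $(\mathbb Z/N\mathbb Z)^n$, for every dimension $n$.

*Proof.* Each M neuron has one H and one L neighbor. Each H neuron has $\bar g\ge16.6(1+q)$. A paired L neuron has $\bar g=0.3735$, and a single one has $\bar g=0.747$. Lemma 3 and Eq. (5) prove the assertion for the ring.

On the lattice, give the site $(i_1,\dots,i_n)$ the label of ring position $i_1+\dots+i_n$. It has $n$ neighbors in the preceding layer, $n$ in the following layer and none in its own. The hypotheses of Lemma 3 thus hold with the same values $\bar g_i$. The trapping region is a product over all sites, so stability includes perturbations that break the layered symmetry. ∎

To obtain a chimera, use one block with large $\ell$, followed by an arbitrary sequence of blocks with $\ell=2$. Bins inside the long H domain are coherent.

Among the short blocks, any five consecutive bonds include an M–L bond. On it the average of $|x_j-x_{j+1}|$ exceeds $0.7$, because $x_{\rm hi}<0.27$ and the jumps take a vanishing fraction of the period. All these bins are incoherent. There $\omega_i$ moves between three levels, $0$ and approximately $2\pi c/T(0.3735)$ and $2\pi c/T(0.747)$, following the chosen sequence.

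Hence $0<\mathrm{SI}<1$ and $\mathrm{DM}=1$. Several long blocks give multi-chimeras. A domain of $j$ short blocks can be chosen in $2^j$ ways, so the number of attractors grows exponentially with $N$ at fixed parameters.

## V. Local interaction: bursting coherent domains

In the local chimeras of Ref. [2], both groups show plateau bursting. We now construct states with this property.

### A. Phase equations and locking

Consider neurons near one cycle of Sec. II B, with

$$
g_i=g\mp\frac k2\sum_{j\sim i}\rho(x_j).
$$

In the trough case we take $g_0=0$, $g=k$, $\rho=1-\Gamma$ and $\Theta_s=-1.4<x_{\rm lo}$. In the peak case we take $g=g_0=0.7$, $\rho=\Gamma$, $\Theta_s=1$ and bounded $k$.

Fix $c$, on which the constants in the following reduction may depend. The maximum $\epsilon_0$ of $\rho$ on the cycle is exponentially small in $\lambda$. Since $|\rho'|\le\lambda\rho$, we have $\rho\le3\epsilon_0$ within distance $1/\lambda$ of the cycle. The product of tubes of size $3k\epsilon_0$ is therefore trapping. Inside it,

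$$
T_c\dot\theta_i=1+\sum_{j\sim i}f(\theta_i,\theta_j)+O(\lambda\epsilon_0^2),\qquad
f(\theta,\theta')=\frac k2S(\theta)\rho(x(\theta')).
$$

Let $\bar f(\theta-\theta')=\int_0^1f(\theta+t,\theta'+t)\,dt$, and make the standard averaging substitution

$$
\phi_i=\theta_i-\sum_{j\sim i}\int_0^1t\,\big[f(\theta_i+t,\theta_j+t)-\bar f(\theta_i-\theta_j)\big]dt .
$$

The correction is $O(\epsilon_0)$ and its gradient is $O(\lambda\epsilon_0)$, so this is a change of coordinates. Integration by parts gives

$$
T_c\dot\phi_i=1+\sum_{j\sim i}\bar f(\phi_i-\phi_j)+O(\lambda\epsilon_0^2).
$$

Put $\epsilon=\frac k2\int_0^1\rho(x(\theta))\,d\theta$. The bound on $\rho'$ implies $\epsilon\ge\epsilon_0/(C\lambda)$, so the remainder is $o(\epsilon)$. The extremum in Lemma 2 is unique, so the normalized weight $\rho(x(\theta))$ concentrates at $\theta=0$ and $\bar f/\epsilon\to S$ uniformly. Thus

$$
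T_c\dot\phi_i=1+\epsilon v_i,\qquad v_i=\sum_{j\sim i}S(\phi_i-\phi_j)+o(1).\tag{13}
$$

The error tends to zero as $\lambda\to\infty$, uniformly on the product of tubes. Equation (13) therefore holds for all time.

By Lemma 2, a neuron at lag near $0$ or $d$ from a neighbor can change its speed greatly through a tiny change of lag. The neighbor hardly notices this change. The symmetric bond then acts in one direction only, as we now make precise.

Take a path of $n$ neurons, choose a root, and orient the bonds away from it. Give every other neuron $i$ a letter $w_i\in\{0,1\}$, and a nominal phase $\phi_i^0$ equal to that of its parent plus $w_id$. The two ends may be joined by a closing bond, provided its nominal lag is not $0$ or $\pm d$ modulo $1$. Define

$$
B_i=\sum_{j\sim i,\ j\ne\text{parent of }i}S_0(\phi_i^0-\phi_j^0),\qquad V=B_{\rm root}.
$$

**Lemma 4.** Suppose $V-B_i\ge S_*+\Delta$ for some $\Delta>0$ and all $i$ other than the root. For each small $\delta$, small $c$ and large $\lambda$, Eq. (13) traps each child–parent lag in an interval within $\delta$ of $w_id$. In this region $|v_{\rm root}-V|\le\Delta/4$.

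*Proof.* Put $\eta=\Delta/(4n)$. Restrict the lag $\psi_i=\phi_i-\phi_{\rm parent}$ to the window $[-\delta,0]$ if $w_i=0$, and to $[d-\delta,d+\delta]$ if $w_i=1$. The parent sees the lag $-\psi_i$, which lies in $[0,\delta]$ or near $1-d\ne d$. Lemma 2(a) applies to these lags and to the closing bond. Choosing $\delta$, $c$ and $\lambda$ in turn, we obtain

$$
|v_i-S(\psi_i)-B_i|\le\eta,\qquad |v_{\rm root}-V|\le\eta .
$$

Let $\ell_i$ be $3\eta$ times the distance of $i$ from the root. By Lemma 2, after decreasing $\delta$ if necessary, $S$ exceeds $V-B_i+\ell_i$ somewhere in the window. At the right end of the window, $S<S_*+\eta<V-B_i-\ell_i$.

By continuity the window contains an interval $I_i$ on which $|S-V+B_i|\le\ell_i$, with the upper value attained at its left end and the lower value at its right end. If all $\psi_i\in I_i$, then $|v_i-V|\le\ell_i+\eta$ for every $i$. At the left end of $I_i$,

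$$
v_i-v_{\rm parent}\ge(\ell_i-\eta)-(\ell_i-3\eta+\eta)=\eta>0 .
$$

At the right end the difference is at most $-\eta$. The flow points strictly inward on every face. ∎

These lags determine the coherence of the bins. If $w_i=0$, the average voltage difference across the bond tends to zero with $\delta$, $c$ and $1/\lambda$, since the limiting waveform is bounded and piecewise continuous.

If $w_i=1$, the two limiting silent phases are disjoint. For a fraction $2T_-/T$ of the time, the voltages then differ by at least $x_+-x_-=2s/3>0.45$. By Eq. (6), a bin containing this bond has limiting average at least $0.36\times0.45/\sqrt5>0.07$. A bin of lettered bonds is therefore coherent exactly when all its letters are zero.

### B. Chimeras in which every neuron bursts

Number the neurons $0,\dots,N-1$. Call a word $w_1\dots w_{N-1}$ *admissible* if $w_1=0$ and its number $m$ of ones satisfies $-md\bmod1\in(0,d)$.

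**Theorem 3.** Let $g_0=0$, $\Theta_s=-1.4$ and $N\ge5$, and let $k\in[0.4,0.6]$ lie outside a certain countable set. For each small $\delta$, small $c$ and large $\lambda$, every admissible word has a trapping region on the nearest-neighbor ring. In it all neurons burst forever, and

$$
|\theta_i-\theta_{i-1}-w_id|<2\delta\pmod 1 .
$$

The letters $w_5,\dots,w_{N-1}$ can be prescribed freely, so there are at least $2^{N-5}$ disjoint regions.

*Proof.* Use the trough case, with root $0$ and the path $0,1,\dots,N-1$. The closing bond acts on the root at a phase in $(0,d)$. Hence

$$
V=S_*+S_0(-md)=2S_*+\Delta,\qquad\Delta>0 .
$$

Every other $B_i$ equals $S_*$, $S_0(1-d)$ or $S_0(md)$. The last two are negative because $d<1/2$. Thus $V-B_i\ge S_*+\Delta$, and Lemma 4 applies to all of the finitely many words at once.

Since $d$ is analytic and nonconstant, it is irrational for all but countably many $k$. For irrational $d$, the condition on $m$ is equivalent to $\lfloor(m+1)d\rfloor>\lfloor md\rfloor$. By Eq. (6), $4d>1$, so this holds for one of any four consecutive values of $m$. The letters $w_2,w_3,w_4$ can always be chosen to achieve it. ∎

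Place the closing bond and $w_1,\dots,w_4$ in one bin. Every other bin can then be made coherent or incoherent at will. Thus SI can be prescribed to within one bin, and any value of DM occurs on a large enough ring.

The incoherent domains are typically disordered. If their letters are independent fair coin tosses, the nominal phases satisfy

$$
\left|\big\langle\exp[2\pi\mathrm i(\phi^0_{j+r}-\phi^0_j)]\big\rangle\right|=\cos^r(\pi d)<0.6^r .
$$

Phase correlations decay exponentially there, while they extend across the whole of a coherent domain. The disorder is frozen, as in Refs. [10,14], and all neurons share one mean phase velocity.

### C. Bursting domains with different mean phase velocities

The two mechanisms can be combined. Let $g_0=0.7$, $\Theta_s=1$ and $q=0.0225$, so that Eq. (10) gives $k=31.8+O(1/\lambda)$. Divide the ring into arcs of at least three L neurons, separated by six-neuron walls LMHHML.

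In each arc take the second neuron as root, and give the first neuron the letter $1$. In a *coherent arc* all remaining letters are $0$. In an *incoherent arc* the third neuron has the letter $1$ and the rest are arbitrary, for instance random.

**Theorem 4.** For each such arrangement, each small $\delta$, small $c$ and large $\lambda$, there is a trapping region in which every neuron outside the walls bursts forever, with the prescribed lags to within $2\delta$. Neurons in the same arc are frequency locked. Every incoherent arc has a strictly larger mean phase velocity than every coherent arc.

*Proof.* The arc neurons have $\bar g=0.7$. The L neurons of a wall have $\bar g=0.7+15.9q\approx1.06$. The H and M neurons satisfy the hypotheses of Lemma 3 as before, so that lemma applies.

Since $g_c<1.06<P(-0.25)/2.25\approx1.26$, the L neurons of a wall rest below $x=-0.25$. Their output is at most $\exp(-1.25\lambda)$. The arc neurons peak above $x=-0.1$, so $\epsilon\ge\exp(-1.1\lambda)/(C\lambda)$. The input from a wall is therefore $o(\epsilon)$. We may shrink the tubes of the arc neurons to size $3k\epsilon_0$, and each arc obeys Eq. (13) in the peak case, with free ends.

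Now $1-d\in(0,d)$, so $E=S_0(1-d)>S_*$. In an incoherent arc, $V=2E$ and the other $B_i$ belong to $\{E,S_*,0\}$. In a coherent arc, $V=E+S_*$ and the other $B_i$ belong to $\{S_*,0\}$. Lemma 4 applies to both kinds with $\Delta=E-S_*$.

The two values of $V$ differ by $\Delta$, and each root speed is within $\Delta/4$ of its value. The mean phase velocities therefore differ by at least $\pi\epsilon\Delta/T_c>0$. ∎

With one arc of each kind, this is a weak chimera in which all but twelve neurons burst, however large the ring is.

## VI. Conclusion

We have proved that identical Hindmarsh-Rose neurons with nearest-neighbor excitatory synapses support chimeras and multi-chimeras that are attractors of the finite network. They occur for open sets of parameters and initial conditions, their domains can be prescribed, and their number grows exponentially with $N$. Two mechanisms produce them. A neuron resting on the steep part of the synaptic function pins a domain wall, and the jumps of a burst make a symmetric bond lock in one direction at either of two lags.

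The results have definite limits. We give no numerical values for $c_0$ and $\lambda_0$, and we do not certify the particular trajectories computed in Ref. [2] at $c=0.001$, $\lambda=10$ and $\Theta_s=-0.25$. The bursts constructed here are plateau bursts with at most damped spikes, and we prove spatial disorder and phase drift, not temporal chaos. In Theorem 2 the parameters are independent of $N$, but at most one third of the neurons burst. In Theorems 3 and 4 the bounds on $c$ and $\lambda$ depend on $N$, and the frequency gap in Theorem 4 is exponentially small in $\lambda$. Whether these restrictions can be removed, and whether global coupling admits a similar proof, remain open.

## References

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002); D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[2] B. K. Bera, D. Ghosh, and M. Lakshmanan, Phys. Rev. E **93**, 012205 (2016); arXiv:1507.02371.

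[3] B. K. Bera, D. Ghosh, and T. Banerjee, Phys. Rev. E **94**, 012215 (2016).

[4] S. Kundu, S. Majhi, B. K. Bera, D. Ghosh, and M. Lakshmanan, Phys. Rev. E **97**, 022201 (2018); S. Kundu, B. K. Bera, D. Ghosh, and M. Lakshmanan, Phys. Rev. E **99**, 022204 (2019).

[5] S. Majhi, B. K. Bera, D. Ghosh, and M. Perc, Phys. Life Rev. **28**, 100 (2019); G. R. Simo *et al.*, arXiv:2607.07426.

[6] C. R. Laing, Phys. Rev. E **92**, 050904(R) (2015); M. G. Clerc *et al.*, Phys. Rev. E **93**, 052204 (2016); K. Premalatha *et al.*, arXiv:1803.00734.

[7] M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201(R) (2011).

[8] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015); C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).

[9] L. G. Venegas-Pineda, H. Jardón-Kojakhmetov, and M. Cao, arXiv:2301.07071.

[10] E. R. Zajdela and D. M. Abrams, arXiv:2308.06190.

[11] R. S. MacKay and J.-A. Sepulchre, Physica D **82**, 243 (1995).

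[12] D. Somers and N. Kopell, Biol. Cybern. **68**, 393 (1993); N. Kopell and D. Somers, J. Math. Biol. **33**, 261 (1995).

[13] E. M. Izhikevich, SIAM J. Appl. Math. **60**, 1789 (2000).

[14] I. Omelchenko, Y. Maistrenko, P. Hövel, and E. Schöll, Phys. Rev. Lett. **106**, 234102 (2011).

[15] J. P. Keener, SIAM J. Appl. Math. **47**, 556 (1987).

[16] R. Gopal, V. K. Chandrasekar, A. Venkatesan, and M. Lakshmanan, Phys. Rev. E **89**, 052914 (2014).

[17] E. F. Mishchenko, Yu. S. Kolesov, A. Yu. Kolesov, and N. Kh. Rozov, *Asymptotic Methods in Singularly Perturbed Systems* (Consultants Bureau, New York, 1994); A. Yu. Kolesov and E. F. Mishchenko, Math. USSR-Sb. **65**, 1 (1990).
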